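\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ra{\rightarrow}

\begin{document}

\title{The Highest Momentum Scale of Vector Doublet Models of Electroweak Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by the low momentum scale of the vector condensate model, we ask how far any theory of a $Y=1$ vector doublet B of mass $m$ can be valid. Arbitrary couplings of dimension at most four are admitted, together with any number of scalars and fermions. Electroweak breaking is neglected compared with $m$, and B does not mix with scalars. Two partial waves are shown to depend only on the gauge couplings and the dipole moments of B, and they are calculated exactly in tree approximation. They cannot both be small. As a result, unitarity fails at $\sqrt s=15\,m$ whatever the couplings are, and at $8.2\,m$ for Yang--Mills magnetic moments. The same inequalities apply to other multiplets. For instance, the limit for the singlet vector leptoquark is $10\,m$. For the standard model with one vector doublet and parity conserving B couplings we also find the highest attainable scale. To leading order in the gauge couplings it lies between $12.71\,m$ and $12.81\,m$. The lower value is reached by an explicit Lagrangian with a nonlinearly realised SU(3), to be compared with 2.0--2.7$\,m$ in the condensate model.
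\end{abstract}

\section{Introduction}

A weak doublet of massive vector bosons can enter the electroweak theory in several ways. In the vector condensate model \cite{CBP} it takes the place of the Higgs doublet. It also occurs in extended gauge theories and in composite models \cite{CD}, and its neutral member has been proposed as dark matter \cite{DRZ}. Taken as the only new vector field, the doublet gives a nonrenormalizable theory with a finite momentum scale $\Lambda$.

In the condensate model tree-graph unitarity leads to $\Lambda/m=2.0$--$2.7$ and to $\Lambda\simeq2$ TeV at most \cite{CBP,CBP2}. A later version with an additional vector singlet reaches 2--3 TeV \cite{CLP}. In the dark matter model, Higgs--B and Z--B scattering point to 3--10 TeV, depending on the couplings of B to the Higgs field \cite{DRZ}. These estimates leave open how much can be gained by other couplings or by further scalars.

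The general results known to us are of a different kind. Amplitudes that are bounded at all energies require a spontaneously broken gauge theory, in which the vector couplings obey a Jacobi identity \cite{CLT,recent} and the magnetic moment takes its Yang--Mills value \cite{FPT}. This does not say at what energy another theory fails. For one charged vector boson the scale is of order $m/e$ \cite{PR}, but the constant is left open and a neutral scalar removes the limit. Unitarity bounds on generic vector couplings are studied in \cite{BNT}.

In this note we derive a limit for the doublet which no choice of dimension four couplings, scalars or fermions can remove. Gauge boson annihilation into longitudinal B's requires the magnetic couplings to be near $\pm1$. A totally antisymmetric part of B--B scattering requires them to be in a ratio fixed by the weak angle. The two conditions are incompatible, and in the manner of \cite{LQT} we get $\Lambda<15\,m$.

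We then show that a scale close to this limit can be reached. For the standard model with one parity conserving doublet, the highest scale at weak coupling is determined to within one per cent, $\Lambda_{\max}\simeq12.7\,m$. All two-body channels are included, those of the quarks, leptons and Higgs bosons too.

Section 2 defines the class of models. The two exact bounds are derived in Section 3, and Section 4 gives their implications and the highest scale.

\section{The model}

We keep the Higgs doublet and treat B as additional matter with an explicit mass. Electroweak breaking is neglected, as is appropriate for $m\gg246$ GeV.

It costs nothing to let B be any irreducible multiplet with $N\ge2$ complex components and $Y\ne0$, where $Q_{\rm em}=T_3+Y/2$. We use its $2N$ real components $B^a_\mu$ and write
\be
D_\mu=\partial_\mu+A^i_\mu T^i,\qquad G_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu .
\ee
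The $T^i$ are real antisymmetric matrices which include the gauge couplings. A factor $\alpha$ of the gauge group acting on B has $d_\alpha$ generators, with $-\sum_{i\in\alpha}T^iT^i=C_\alpha$. For hypercharge, $\alpha=1$, the generator is $T^0=\sqrt{C_1}\,I$, where $I^2=-1$ and $C_1=g'^2Y^2/4$. The doublet of \cite{CBP} has
\be
N=2,\qquad C_2=\tfrac34g^2,\qquad C_1=\tfrac14g'^2 .
\ee

The Lagrangian with operators up to dimension four is (cf.\ \cite{DRZ,BBDR})
\begin{align}
L={}&-\tfrac14F^i_{\mu\nu}F^{i\mu\nu}-\tfrac14G_{\mu\nu}\!\cdot G^{\mu\nu}+\tfrac12m^2B_\mu\!\cdot B^\mu \nonumber\\
&+\tfrac12\sum_\alpha\sum_{i\in\alpha}\big(\kappa_\alpha F^{i\mu\nu}+\tilde\kappa_\alpha\tilde F^{i\mu\nu}\big)B_\mu\!\cdot T^iB_\nu+L_4+L_M . \label{L}
\end{align}
Here we take the adjoint of each factor to occur once in $B^\dagger B$, as it does for all weak multiplets and for colour triplets. Minimal coupling, used in \cite{CBP}, is $\kappa_\alpha=0$. The Yang--Mills value, used in \cite{DRZ}, is $\kappa_\alpha=1$.

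$L_4$ contains all invariant terms $\lambda_{ab,cd}B^a_\mu B^{b\mu}B^c_\nu B^{d\nu}$ and the quartic terms with $\epsilon^{\mu\nu\rho\sigma}$. Cubic terms in B are forbidden by hypercharge. $L_M$ contains the Higgs doublet, the quarks and leptons, and any further scalars and spin-$\frac12$ fermions, with arbitrary masses and arbitrary couplings of dimension at most four. As in \cite{DRZ}, two bilinear terms are left out: $(D\cdot B)^2$, which introduces a ghost, and the mixing $B^\mu D_\mu\phi$ with a scalar.

We regard a two-boson state as a symmetrized unit vector in the tensor product of the one-particle spaces. With $z=\cos\theta$, $y=\sin\theta$ and $\langle\cdots\rangle=\frac12\int_{-1}^1dz\cdots$, the partial waves are
\be
a^J_{fi}=\frac{\sqrt{\beta_i\beta_f}}{32\pi}\,\big\langle d^J(\theta)\,M_{fi}\big\rangle ,\qquad \beta=\frac{2|\vec p\,|}{\sqrt s}. \label{pw}
\ee
This includes the factors for identical particles, and for two different species it reduces to the usual formula with $1/16\pi$. Tree-graph unitarity means
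\be
\|a^J\|\le\tfrac12 . \label{U}
\ee
We call $\Lambda$ the energy at which (\ref{U}) first fails, apart from the Coulomb region at threshold.

In Section 3 we apply (\ref{U}) only to transitions between orthogonal sets of states. For these it follows directly from $\|1+2ia^J\|\le1$. The partial waves used there have no forward singularity.

\section{Unitarity bounds}

In this section $m=1$, $\sqrt s=2\gamma$, $\beta=(1-\gamma^{-2})^{1/2}$ and $k=\beta\gamma$. All momenta are incoming, and the $e_r$ are polarization vectors. The beam direction is $\vec n_0$. Particles 3 and 4 are longitudinal B's, with
\be
p_{3,4}=-(\gamma,\pm k\vec n),\qquad e_{3,4}=(k,\pm\gamma\vec n),\qquad \vec n\cdot\vec n_0=z .
\ee

First we consider $A^iA^i\ra B_LB_L$ for two gauge bosons with the same index $i$ and equal helicities. There is no $AA\phi$ or $AB\phi$ vertex, so neither $L_M$ nor $L_4$ contributes. The process is that of $\gamma\gamma\ra W^+W^-$ with an anomalous moment \cite{gg}, and we give a short derivation of the amplitude needed.

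The two gauge bosons form an abelian wave with $\tilde F=\pm iF$. Hence the dipole couplings enter only through $\hat\kappa=\kappa\pm i\tilde\kappa$. In this wave the Lagrangian of B is $\frac12B\mathcal KB+\frac12(D\cdot B)^2$, where
\be
\mathcal KB^\nu=(D^2+m^2)B^\nu+(1+\hat\kappa)F^{\nu\rho}\,TB_\rho .
\ee
Put $\chi=\frac12(1-\hat\kappa)F^{\mu\nu}TG_{\mu\nu}$. Taking the divergence of the full field equation gives $m^2D\cdot B=\chi$, while a solution of $\mathcal KB=0$ obeys $(D^2+m^2)D\cdot B=\chi$. The amplitude is therefore that of $\mathcal K$ plus the exchange of a scalar of mass $m$ with vertex $\chi/m$.

Take $p_{1,2}=\gamma(1,\pm\vec n_0)$ and spatial circular polarizations $e_2=e_1^*$. Define $f_r^{\mu\nu}=p_r^\mu e_r^\nu-p_r^\nu e_r^\mu$, $\rho=2p_3\cdot e_1=\sqrt2\,ky$ and $\Delta_{1,2}=2\gamma^2(1\mp\beta z)$. Then $M_{ab}=-(T^iT^i)_{ab}\,\mathcal A$, with
\begin{align}
\mathcal A={}&-e_4\Big\{2e_1\!\cdot e_2+\frac{[\rho+(1+\hat\kappa)f_2][\rho+(1+\hat\kappa)f_1]}{\Delta_1}+\frac{[\rho+(1+\hat\kappa)f_1][\rho+(1+\hat\kappa)f_2]}{\Delta_2}\Big\}e_3\nonumber\\
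&+(1-\hat\kappa)^2\Big[\frac{(p_3f_1e_3)(p_4f_2e_4)}{\Delta_1}+\frac{(p_3f_2e_3)(p_4f_1e_4)}{\Delta_2}\Big].
\end{align}
The contractions are
\begin{gather*}
e_1\!\cdot e_2=-1,\qquad e_3\!\cdot e_4=2\gamma^2-1,\qquad f_1f_2+f_2f_1=2\gamma^2,\\
e_4(f_1+f_2)e_3=-2\gamma^2\rho,\qquad e_4[f_2,f_1]e_3=-4\beta\gamma^4z ,
\end{gather*}
and both numerators in the second line equal $-\gamma^2y^2/2$. We get
\be
\mathcal A=2\gamma^2(1-\hat\kappa^2)+\frac{\frac12(1-\hat\kappa)^2(1+z^2)-2/\gamma^2}{1-\beta^2z^2}. \label{A}
\ee
The angular average can be written as $\langle\mathcal A\rangle=\Gamma\,[r^2-(\hat\kappa+\eta)^2]$, where
\begin{gather}
\ell_0=\frac{\ln(\gamma+k)}{\beta},\qquad \ell=\frac12\Big(\ell_0+\frac{\ell_0-1}{\beta^2}\Big),\qquad \Gamma=2\gamma^2-\ell,\nonumber\\
\eta=\frac{\ell}{\Gamma},\qquad r^2=\eta^2+\frac{2\gamma^2+\ell-2\ell_0/\gamma^2}{\Gamma}.
\end{gather}

Between the gauge singlet states $\delta_{ij}/\sqrt{d_\alpha}$ and $\delta_{ab}/\sqrt{2N}$, eq.\ (\ref{pw}) gives
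\[
a^0=\frac{\sqrt\beta}{32\pi}\,C_\alpha\sqrt{\frac{2N}{d_\alpha}}\;\langle\mathcal A\rangle .
\]
The sum of $|a^0|^2$ over $\alpha$ and over the two helicities is at most $1/4$. Put $\xi_\alpha=\kappa_\alpha+\eta$. Since $|r^2-(\xi+i\tilde\kappa)^2|\ge|r^2-\xi^2|$, we obtain the first bound,
\be
\sum_\alpha\frac{C_\alpha^2}{d_\alpha}\,(r^2-\xi_\alpha^2)^2\le R^2,\qquad R=\frac{8\pi}{\Gamma\sqrt{N\beta}} . \label{I}
\ee

Turning to B--B scattering, we consider $B_T^aB_L^b\ra B_L^cB_L^d$. Now $p_{1,2}=(\gamma,\pm k\vec n_0)$, $e_2=(k,-\gamma\vec n_0)$, and $e_1$ is the transverse unit vector in the scattering plane. We contract the amplitude with the totally antisymmetric tensor
\be
\omega_{abcd}=I_{ab}I_{cd}-I_{ac}I_{bd}+I_{ad}I_{bc}.
\ee
The only vertex of two B's with one scalar is $\phi B^a_\mu B^{b\mu}$, which is symmetric in $a,b$. So all scalar exchanges drop out, and so do the couplings $\lambda_{ab,cd}$. Terms with one $\epsilon^{\mu\nu\rho\sigma}$ vanish because all the vectors lie in a three-dimensional subspace. Fermions do not contribute to tree graphs with external bosons. Only gauge boson exchange is left.

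As an operator on antisymmetric matrices, $\omega$ acts by $X\mapsto I\,(I_{cd}X_{cd})-2IXI^T$. Its eigenvalue on $I$ is $2N-2$. It is $-2$ on the $N^2-1$ matrices orthogonal to $I$ which commute with $I$, and $+2$ on the $N^2-N$ matrices which anticommute with $I$. Thus its trace norm is $4(N^2-1)$. Moreover, $\sum_{i\in\alpha}\omega_{abcd}T^i_{ab}T^i_{cd}$ equals $-4NC_\alpha$ for a nonabelian factor and $4N(N-1)C_1$ for hypercharge.

From (\ref{L}) the current of the pair $1,2$ is $iT^i_{ab}\,j_{12}$, with $j_{12}=o_{12}+(1+\kappa)w_{12}+\tilde\kappa\tilde w_{12}$ and
\begin{gather}
o_{12}=(e_1\!\cdot e_2)(p_1-p_2),\qquad w_{12}=(p_2\!\cdot e_1)e_2-(p_1\!\cdot e_2)e_1,\nonumber\\
\tilde w_{12}^\mu=\epsilon^{\mu\nu\rho\sigma}(p_1+p_2)_\nu e_{1\rho}e_{2\sigma}.
\end{gather}
Its exchange contributes $-T^i_{ab}T^i_{cd}\,j_{12}\cdot j_{34}/s$. Denoting the sum over nonabelian factors by $\sum'$, we have
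\begin{gather}
\omega_{abcd}M_{abcd}=4N\Big[{\sum_\alpha}'C_\alpha\Phi_\alpha-(N-1)C_1\Phi_1\Big],\nonumber\\
\Phi=\frac{j_{12}\cdot j_{34}}{s}-\frac{j_{13}\cdot j_{24}}{t}+\frac{j_{14}\cdot j_{23}}{u}. \label{Phi}
\end{gather}
The Gram identity gives
\[
\tilde w_{12}\!\cdot\tilde w_{34}=w_{12}\!\cdot w_{34}+s\,[(e_1\!\cdot e_3)(e_2\!\cdot e_4)-(e_1\!\cdot e_4)(e_2\!\cdot e_3)],
\]
and the contact terms cancel in (\ref{Phi}). Therefore
\be
\Phi=\Phi^{(0)}+(1+\kappa)\,\Phi^{(1)}+[(1+\kappa)^2+\tilde\kappa^2]\,\Phi^{(2)} .
\ee

In the $s$ channel $o_{12}=0$ and
\be
w_{12}\!\cdot o_{34}=-4\gamma k^2(k^2+\gamma^2)\,y,\qquad w_{12}\!\cdot w_{34}=8\gamma^3k^2y .
\ee
In the $t$ channel $t=-2k^2(1-z)$, and the currents are built from
\begin{align*}
o_{13}&=-\gamma y\,(p_1-p_3), & w_{13}&=ky\,e_3-\gamma k(1-z)\,e_1,\\
o_{24}&=(k^2-\gamma^2z)(p_2-p_4), & w_{24}&=-\gamma k(1-z)(e_2+e_4).
\end{align*}
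Their products are
\begin{align}
o_{13}\!\cdot o_{24}&=-2\gamma y\,(k^2-\gamma^2z)\,[2\gamma^2+k^2(1+z)],\nonumber\\
o_{13}\!\cdot w_{24}+w_{13}\!\cdot o_{24}&=2\gamma k^2y\,[\gamma^2(1-z)(3+z)+(1+z)(k^2-\gamma^2z)],\\
w_{13}\!\cdot w_{24}&=-2\gamma k^2y\,(1-z)(k^2+\gamma^2z).\nonumber
\end{align}
The third term of $\Phi$ is the second one with $z\ra-z$. Adding the three terms, we find $\Phi^{(2)}=0$ and
\begin{align}
\Phi^{(0)}&=-\frac{2\gamma y}{k^2}\Big[\gamma^2(2\gamma^2+k^2)-\frac{2\gamma^2+k^2(1+z^2)}{y^2}\Big],\nonumber\\
\Phi^{(1)}&=y\Big[6\gamma^3+3\gamma-\frac1\gamma-2\gamma\,\frac{1+z^2}{y^2}\Big].
\end{align}
Thus $\Phi$ is exactly linear in $\kappa$ and independent of $\tilde\kappa$. Its $J=1$ projection is
\be
\langle y\Phi\rangle=\kappa Z_1+Z_0,\qquad Z_1=4\gamma^3-\frac23\Big(\gamma+\frac1\gamma\Big),\qquad Z_0=\frac{10\gamma}{3}-\frac{2}{3\gamma}+\frac{4\gamma}{3k^2}.
\ee

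The polarization $e_1$ corresponds to a unit combination of the helicities $\pm1$, projected with $y/\sqrt2$. Symmetrizing over which initial particle is transverse gives a further factor $\sqrt2$. The $J=1$ transition matrix in the internal indices is then $(\beta/32\pi)\langle yM_{abcd}\rangle$. Its norm is at most $1/2$, so its contraction with $\omega$ is at most $2(N^2-1)$ in modulus. This gives the second bound,
\be
\Big|{\sum_\alpha}'C_\alpha(\kappa_\alpha Z_1+Z_0)-(N-1)\,C_1(\kappa_1Z_1+Z_0)\Big|\le\frac{16\pi(N^2-1)}{N\beta}. \label{II}
\ee
In terms of the $\xi_\alpha$ it implies
\begin{gather}
\Big|{\sum_\alpha}'C_\alpha\xi_\alpha-(N-1)C_1\xi_1\Big|\le Q, \label{IIb}\\
Q=\frac{16\pi(N^2-1)}{N\beta Z_1}+\Big|{\sum_\alpha}'C_\alpha-(N-1)C_1\Big|\,\Big|\eta-\frac{Z_0}{Z_1}\Big| .\nonumber
\end{gather}
No high energy expansion has been made in (\ref{I}) or (\ref{II}), and they hold for every $L_4$ and $L_M$.

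\section{Implications of the model}

At high energy $r\ra1$, while $R$ and $Q$ tend to zero. Then (\ref{I}) forces $|\xi_\alpha|\ra1$. With one nonabelian factor, (\ref{IIb}) must therefore fail at a finite energy unless $C_\alpha=(N-1)C_1$. For a doublet this exception means $\sin^2\theta_W=3/4$ at $Y=1$ and $1/4$ at $Y=3$, the familiar SU(3) values.

We take $g=0.64$ and $g'=0.36$, appropriate to the TeV region. The $Y=1$ doublet then has $C_2=0.3072$ and $C_1=0.0324$. At $\gamma=7.5$,
\begin{gather*}
\Gamma=110.26,\qquad \eta=0.0203,\qquad r^2=1.0402,\\
Z_1=1682.4,\qquad Z_0=25.09,\qquad R=0.1619,\qquad Q=0.0467 .
\end{gather*}
From (\ref{I}) we have $C_2|\xi_2|\ge0.109$ and $|\xi_1|\le2.46$. If $|\xi_1|\le1.8$, the left side of (\ref{IIb}) is at least $0.109-0.059>Q$. If $|\xi_1|>1.8$, then (\ref{I}) gives $C_2|\xi_2|\ge0.144$, and the left side is at least $0.144-0.080>Q$. Hence, for every Lagrangian (\ref{L}),
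\be
\Lambda<15\,m . \label{15}
\ee

For $\kappa_1=\kappa_2=1$, the choice of \cite{DRZ}, the two sides of (\ref{II}) at $\gamma=4.1$ are 78.8 and 77.7. Thus $\Lambda<8.2\,m$, even if the couplings of B to the Higgs field vanish.

As another example, the colour triplet, weak singlet leptoquark with $Y=4/3$ has $N=3$, $d_3=8$, $C_1=0.0576$, and $C_3=4/3$ for $g_s=1$. At $\gamma=5$ we find $r^2=1.075$, $R=0.305$ and $Q=0.282$. Now (\ref{I}) gives $C_3|\xi_3|\ge0.87$ and $2C_1|\xi_1|\le0.30$, contradicting (\ref{IIb}). So $\Lambda<10\,m$.

We now ask how high a scale can actually be reached. For the rest of the paper the particles are those of the standard model and the $Y=1$ doublet, and the B couplings conserve parity. We work to leading order at weak coupling. That is, the standard model couplings are scaled with $\varepsilon\ra0$ at fixed $g'/g$, and $\sqrt s/m$ is of order $1/\varepsilon$. Terms of the amplitudes which vanish in this limit are dropped, the Coulomb terms among them.

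Put $K^i=\kappa_\alpha T^i$ and extend the gauge generators $t_i$ by four generators $X_a$, with
\be
[t_i,X_b]=T^i_{ab}X_a,\qquad [X_a,X_b]=-K^i_{ab}\,t_i .
\ee
The Jacobi identity is the vanishing of the four-form $\sum_iK^i_{[ab}T^i_{cd]}$ (cf.\ \cite{Kos}), which is proportional to $(C_2\kappa_2-C_1\kappa_1)\epsilon_{abcd}$. It holds if
\be
C_2\kappa_2=C_1\kappa_1\equiv h , \label{h}
\ee
and for $h>0$ the algebra is su(3). The field strength of $A^it_i+B^aX_a$ has the components $F^i_{\mu\nu}-B_\mu\!\cdot K^iB_\nu$ and $G^a_{\mu\nu}$. We consider
\be
L_h=-\tfrac14\big(F^i_{\mu\nu}-B_\mu\!\cdot K^iB_\nu\big)^2-\tfrac14G_{\mu\nu}^2+\tfrac12m^2B^2+\lambda_0(B_\mu\!\cdot B^\mu)^2+L_M , \label{Lh}
\ee
where $L_M$ is the standard matter Lagrangian and $\lambda_0=O(\varepsilon^4)$. This is of the form (\ref{L}). The kinetic term is invariant only under SU(2)$\times$U(1), so no relation between $g$ and $g'$ is needed.

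We restore the larger gauge symmetry nonlinearly \cite{CCWZ}, by the transformation $\exp(\pi^aX_a/m)$. By the equivalence theorem \cite{CG}, amplitudes of longitudinal B's agree up to phases with those of the $\pi$'s, with corrections which vanish in our limit. Let $\mathcal F=(F^i,G^a)$ denote the eight abelianized field strengths, and let $J^i_\mu$ be the matter current coupled to $A^{i\mu}$. Expanding the transformation, the surviving terms with at most four fields are
\begin{align}
L={}&-\tfrac14\mathcal F_{\mu\nu}^T\Big[1+\frac{S^c\pi^c}{m}+\frac{(S^cS^d+H^{cd})\pi^c\pi^d}{2m^2}\Big]\mathcal F^{\mu\nu}+\tfrac12(\partial\pi)^2\nonumber\\
&-\frac{(\pi K^i\partial_\mu\pi)(\pi T^i\partial^\mu\pi)}{6m^2}+\frac{J^{i\mu}\,\pi K^i\partial_\mu\pi}{2m^2}+\frac{\lambda_0}{m^4}(\partial_\mu\pi\cdot\partial^\mu\pi)^2 , \label{lim}
\end{align}
besides free matter. The nonzero elements of $S$ and $H$ are
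\begin{gather}
S^c_{ia}=S^c_{ai}=(T^i-K^i)_{ac},\nonumber\\
H^{cd}_{ij}=T^i_{ac}T^j_{ad}-K^i_{ac}K^j_{ad},\qquad H^{cd}_{ab}=-T^i_{ac}T^i_{bd}+K^i_{ac}K^i_{bd},
\end{gather}
with $H$ symmetrized in $c,d$.

Label the vector particles by $1,\dots,4$ and take all particles as incoming. Up to the phases of the states, (\ref{lim}) gives
\begin{align}
4m^2M(1^+2^+3^-4^-)&=-s\,S^c_{12}S^c_{34},\nonumber\\
4m^2M(1^+2^+3^+4^+)&=-s\,S^c_{12}S^c_{34}-t\,S^c_{13}S^c_{24}-u\,S^c_{14}S^c_{23},\nonumber\\
4m^2M(1^+2^+\pi^c\pi^d)&=-2s\,H^{cd}_{12},\nonumber\\
4m^2M(1^+2^-\pi^c\pi^d)&=u\,(S^cS^d)_{12}+t\,(S^dS^c)_{12}, \label{amps}\\
4m^2M(\pi^a\pi^b\pi^c\pi^d)&=4\big(s\,K^i_{ac}T^i_{bd}+t\,K^i_{ab}T^i_{cd}\big)\nonumber\\
&\quad+\frac{8\lambda_0}{m^2}\big(s^2\delta_{ab}\delta_{cd}+t^2\delta_{ac}\delta_{bd}+u^2\delta_{ad}\delta_{bc}\big).\nonumber
\end{align}
The third line reproduces the leading term of (\ref{A}). We write $a^J=s\,W/(64\pi m^2)$, so that (\ref{U}) becomes $s\|W\|\le32\pi m^2$. We also put
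\[
u_\alpha=C_\alpha(1-\kappa_\alpha^2),\qquad v_\alpha=C_\alpha(1-\kappa_\alpha)^2 .
\]

The decisive channel is the parity even gauge singlet with $J=0$. Its states are $\pi\pi$, a pair of SU(2) bosons, a pair of U(1) bosons, and $B_TB_T$. In this order (\ref{amps}) gives
\be
W=\begin{pmatrix}\zeta&p^T\\ p&E\end{pmatrix},\quad
p=\begin{pmatrix}-\sqrt{8/3}\,u_2\\ -\sqrt8\,u_1\\ \sqrt2\,(u_1+u_2)\end{pmatrix},\quad
E=\begin{pmatrix}0&0&v_2/\sqrt3\\ 0&0&v_1\\ v_2/\sqrt3&v_1&0\end{pmatrix}, \label{W}
\ee
with $\zeta=4h+\frac{56}{3}\lambda_0s/m^2$.

The column $p$ yields an upper bound for all couplings, and not only for (\ref{Lh}). Indeed, take any family of couplings which respects (\ref{U}) up to an energy of order $m/\varepsilon$. By (\ref{I}) the $\kappa_\alpha$ are bounded, and by (\ref{IIb}) they satisfy (\ref{h}) up to shifts $\delta\kappa_\alpha=O(\varepsilon)$. The Lagrangian therefore differs from (\ref{Lh}) with $\lambda_0=0$ by these shifts, by quartic couplings $\delta\lambda$, and by couplings to the Higgs field. The last of these enter only amplitudes with external Higgs bosons.

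The shifts change the amplitude of four longitudinal B's by at most $O(\varepsilon^3\gamma^4)=O(1/\varepsilon)$. The quartic couplings add a leading term proportional to
\[
(s^2\delta\lambda_{ab,cd}+t^2\delta\lambda_{ac,bd}+u^2\delta\lambda_{ad,bc})/m^4 .
\]
Since $s^2,t^2,u^2$ are linearly independent functions of $z$, unitarity of the waves $J\le2$ requires $\delta\lambda=O(\varepsilon^3)$. The amplitudes in $p$ have only two longitudinal legs, so they change by $O(\varepsilon^3\gamma^2)\ra0$. Consequently $\Lambda^2|p|\le32\pi m^2$ in every case.

With $u_\alpha=C_\alpha-h^2/C_\alpha$, the quantity $|p|^2$ is quadratic in $h^2$. Its minimum is $64(C_2^2-C_1^2)^2/(15C_2^2+6C_1C_2+7C_1^2)$, and we get
\be
\Lambda^2\le4\pi m^2\,\frac{\sqrt{15C_2^2+6C_1C_2+7C_1^2}}{C_2^2-C_1^2}<(12.81\,m)^2 . \label{up}
\ee

To approach this bound we choose $\kappa_1=1.85$ in (\ref{Lh}). Then
\begin{gather*}
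\kappa_2=0.1951,\qquad h=0.05994,\\
u_2=0.2955,\qquad u_1=-0.0785,\qquad v_2=0.1990,\qquad v_1=0.0234 .
\end{gather*}
The best $\zeta$ is found by the standard completion argument \cite{Par}. Let $\mu^2$ be the largest eigenvalue of $pp^T+E^2$, so that $p^T(\mu^2-E^2)^{-1}p=1$. The conditions $\mu\mp W\ge0$ are equivalent to $\mu\mp\zeta\ge p^T(\mu\mp E)^{-1}p$. Both hold for
\[
\zeta=\zeta_0=-p^TE(\mu^2-E^2)^{-1}p .
\]
With $q^2=v_2^2/3+v_1^2$, the number $\mu^2$ is the larger root of
\[
\mu^4-(|p|^2+q^2)\,\mu^2+\tfrac83\,(u_2v_1-u_1v_2)^2=0 .
\]
This gives $\mu=0.6218$ and $\zeta_0=0.083$. We set
\be
\Lambda^2=\frac{32\pi m^2}{\mu}=161.7\,m^2,\qquad \lambda_0=\frac{3m^2}{56\Lambda^2}(\zeta_0-4h)=-5.2\times10^{-5}. \label{low}
\ee
For $s=\sigma\Lambda^2$ with $\sigma\le1$ we have $\zeta-\zeta_0=0.157(1-\sigma)$. Therefore $\sigma\|W\|\le\sigma[\mu+0.157(1-\sigma)]\le\mu$, and the singlet channel is unitary up to $\Lambda$.

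It remains to show that $\|W\|<\mu$ in all other channels. The Lagrangian (\ref{lim}) is even under a sign change of all vector fields, and also under $(\pi,B)\ra-(\pi,B)$. Together with angular momentum and gauge invariance, this separates the states into the following groups, where $v=v_1+v_2=0.2224$.

\begin{center}
\begin{tabular}{clcc}
 & states & $J$ & bound on $\|W\|$\\ \hline
1 & $AB_T$ & all & 0.56\\
2 & $A\pi$; $B_T\pi$ & all & 0.52\\
3 & $\pi$ and a fermion or Higgs boson & all & 0.36\\
4 & $\pi\pi$ and matter pairs & 1 & 0.57\\
5 & $\pi\pi$, $AA$, $B_TB_T$, not in (\ref{W}) & 0 & 0.45\\
6 & $AA$, $B_TB_T$, with $\pi\pi$ for $J\ge2$ & $\ge1$ & 0.45
\end{tabular}
\end{center}

The entries are obtained as follows. Each $T^i-K^i$ is a multiple of an orthogonal matrix, and $\sum_i(T^i-K^i)^T(T^i-K^i)=v$. By the Schwarz inequality, a product of two $S$'s in (\ref{amps}) has norm at most $v$ as an operator between two-particle states, with two exceptions. Between $AA$ and a pair of doublets the bound is $2v$. For the direct pole in $B_T\pi$ scattering the norm is $\max(4v_2/3,4v_1)<0.27$. The $\lambda_0$ term contributes at most 0.023 outside (\ref{W}).

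In line 1, the $J=0$ helicity conserving element is at most $v$ and the helicity flip element is at most $v+v/2$. This gives $5v/2$. The waves with $J\ge1$ are at most $v$.

In line 2, the direct pole, the crossed pole and the helicity flip term $H$ have the $J=1$ weights $1/3$, $1/2$ and $2/3$. The norm of $H$ is at most $C_1+C_2+h(\kappa_1+\kappa_2)<0.47$ for $A\pi$. For $B_T\pi$ it is at most $\frac12(\frac43u_2+u_2+|u_1|)<0.39$. The sum is below 0.52. Only the crossed pole contributes for $J\ge2$, with a smaller weight.

In lines 3 and 4, the amplitude is that of gauge boson exchange for a scalar doublet, multiplied by $\kappa_\alpha/2m^2$ times the square of the exchanged momentum. In line 3 the charge operator $\sum_iK^i\otimes T^i_M$ has norm at most $2h$ for every standard multiplet. Its weight is 2 for a fermion and at most 3 for a Higgs boson, which gives $6h$.

In line 4 the off-diagonal element for the generator $i$ is
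\[
\tfrac13\,\kappa_\alpha\,(T^i_{ab}T^i_{ab})^{1/2}\Big(4\sum_fq_f^2+2\sum_sq_s^2\Big)^{1/2},
\]
where the sums run over the charges of the Weyl fermions and complex scalars. The last bracket is $41g'^2$ for hypercharge and $25g^2$ for a weak generator. The elements are then $\frac43\sqrt{41}\,h=0.512$ and $20h/9$. The $\pi\pi$ diagonal element is at most $4h/3+0.023$, so the norm is below 0.57.

In line 5, the neutral triplet has a $\pi\pi$ diagonal element of at most $4h/3+0.023$. Its $\pi\pi$--$B_TB_T$, $\pi\pi$--$AA$ and $AA$--$B_TB_T$ elements have the moduli
\[
\sqrt2\,\Big|u_1-\frac{u_2}{3}\Big|=0.250,\qquad 4\sqrt{\frac{C_1C_2}{3}}\,(1-\kappa_1\kappa_2)=0.147,\qquad \sqrt{\frac{2v_1v_2}{3}}=0.056 .
\]
Hence its norm is at most $0.103+0.291+0.056=0.45$. The charged triplets have a diagonal element of modulus at most $8h/3+0.023$ and the off-diagonal element $\sqrt2\,|u_1+u_2/3|=0.028$. The parity odd states have only the $AA$--$B_TB_T$ block, of norm at most $v$. The $AA$ quintet does not scatter.

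In line 6, the $AA$--$B_TB_T$ block is again at most $v$. The $\pi\pi$ states couple only to opposite helicities, and $\langle|d^J|\rangle\le1/\sqrt5$ bounds this block by $v/\sqrt2$. The total, including $\lambda_0$, is below $2v$.

All the entries are smaller than $\mu$, so (\ref{Lh}) is unitary in every two-body channel up to the scale (\ref{low}). Together with (\ref{up}) this gives, at leading order in the couplings,
\be
12.71\,m\le\Lambda_{\max}\le12.81\,m . \label{final}
\ee

To sum up, the low scale found in \cite{CBP} belongs to the particular couplings of the condensate model. With the couplings (\ref{Lh}), a doublet of 1 TeV can be described up to about 12.7 TeV instead of 2 TeV. The best magnetic couplings are neither minimal nor of Yang--Mills type. On the other hand, no scalars or fermions can carry such a doublet to 15 TeV. A tree-unitary description at that energy needs an ingredient outside (\ref{L}), such as a further vector boson.

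These statements concern tree graphs and operators of dimension at most four, with electroweak breaking neglected. Within this setting (\ref{15}) is exact, while the finite coupling corrections to (\ref{final}) have not been calculated. We make no claim that a B condensate can replace the Higgs field.

\end{document}
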